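# Fractional Furry process: from small populations to large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic distribution of the number of particles in the fractional Furry process is found, with a relative error that vanishes uniformly over all population sizes. The limit density of $Z=N/\langle N\rangle$ is not the Mittag-Leffler density conjectured by Uchaikin, Cahoy and Sibatov. It is a mixture of exponentials with a logarithmic left tail and a gamma-type right tail. The exact range of the local limit theorem and the exact rate of convergence are also obtained. The results extend to other trapping models with power-law waiting times.

## 1. Introduction

The Furry process, in which each particle splits in two after an exponential waiting time, is the basic model of a cascade. Its population $N(t)$ is geometrically distributed, and $N/\langle N\rangle$ has an exponential limit law. Both facts fail when particles are held in traps with power-law waiting times.

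The fractional Furry process (fFp) was introduced in [Uchaikin *et al.*, 2008]. Its waiting times have the tail $Q(t)=E_\nu(-\mu t^\nu)$, $0<\nu<1$. That paper found the mean $E_\nu(\mu t^\nu)$ and left the probabilities $p_n(t)=\mathsf P(N(t)=n)$ open. On the basis of simulations, it proposed $z^{\nu-1}E_{\nu,\nu}(-z^\nu)$ as the limit density of $N/\langle N\rangle$. This density has infinite mean, whereas the limit has mean one by the classical theorem of [Bellman & Harris, 1952]. The problem is therefore to find the true behavior.

For general age-dependent processes, the limit law is known to have a density [Athreya, 1969], and its exponential moments are treated in [Angerer, 2007]. Local probabilities have been studied in detail for Galton–Watson processes [Dubuc & Seneta, 1976; Flajolet & Odlyzko, 1984; Ney & Vidyashankar, 2004; Fleischmann & Wachtel, 2007]. Those works rest on iteration of generating functions, which is not available here. The solvable fractional Yule process of [Orsingher & Polito, 2010] is a different model, whose particles share one random clock. I know of no earlier local asymptotics for the fFp.

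We prove that, as $t\to\infty$,
$$
p_n(t)\sim \gamma_nQ(t)^n+\frac{\kappa_n}{\ell(t)}\,f\!\left(\frac n{\ell(t)}\right)\qquad\text{uniformly in all } n\ge1. \tag{1}
$$
Here $\gamma_n=\frac1n\binom{2n-2}{n-1}$ are the Catalan numbers, $\kappa_n\to1$ are constants, and $f$ is the true limit density. For $\mu=1$,
$$
f(z)\sim\frac{\nu}{\Gamma(1-\nu)\,z\ln^{1+\nu}(1/z)}\quad(z\to0),\qquad
f(z)\sim\frac{\Gamma(2\nu)}{\Gamma(\nu)^2}\,r^\nu z^{\nu-1}e^{-rz}\quad(z\to\infty),
$$
$$
\ell(t)=E_\nu(t^\nu)-\frac{2r+o(1)}{\nu\,\Gamma(2-\nu)}\,t^{1-\nu}.
$$
The constant $r>0$ is the limit of an explicit monotone sequence. For general $\mu$, replace $t$ by $\mu^{1/\nu}t$. We begin by describing the wider class of waiting times for which (1) holds.

## 2. Physics of the waiting times

Let the waiting time $T$ have density $\psi$, distribution function $F$ and tail $Q=1-F$. We assume the following.

- **(A)** $T$ is exponential with a random rate $W>0$, so that $\psi(t)=\langle We^{-Wt}\rangle$.
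- **(B)** $Q(t)\sim bt^{-\nu}$ as $t\to\infty$, with $b>0$ and $0<\nu<1$.
- **(C)** $F$ is regularly varying at zero with index $\alpha\in(0,1]$.

By the monotone density theorem, $t\psi(t)\sim\nu Q(t)$ at infinity and $t\psi(t)\sim\alpha F(t)$ at zero. This and the other facts on regular variation used below are in [Bingham *et al.*, 1987, Ch. 1].

The fFp satisfies (A) [Repin & Saichev, 2000]. For $\mu=1$ it has $\alpha=\nu$, $F(t)\sim t^\nu/\Gamma(1+\nu)$ at zero, and $b=1/\Gamma(1-\nu)$. The two trapping models reviewed in [Uchaikin *et al.*, 2008, Sec. 2] are also covered, with $\alpha=1$. In the random activation energy model $W$ is bounded. In Tunaley's model $\psi(t)$ grows like $\ln(1/t)$ at zero.

A tilde denotes the Laplace transform. We choose the time unit so that $\widetilde\psi(1)=1/2$, which for the fFp means $\mu=1$. The generating function $G(s,t)=\sum p_n(t)s^n$ obeys
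$$
G=sQ+\psi*G^2. \tag{2}
$$
Let $e^{\theta(t)}$ be its radius of convergence, and put
$$
m(t)=\langle N(t)\rangle,\qquad c=-\frac1{4\widetilde\psi'(1)},\qquad I(t)=\int_0^tQ(u)\,du,\qquad A=\frac1{\alpha\mathrm B(\alpha,\alpha)}.
$$
For the fFp, $c=1/\nu$. Finally, let $\kappa_n=n\int_0^\infty p_n(t)\,dt$ if $n\nu>1$, and $\kappa_n=0$ otherwise.

**Theorem.** *Under (A)–(C), the limit $Z$ of $N(t)/m(t)$ has a completely monotone density $f$. The $\kappa_n$ are finite and tend to $1$. There is a constant $r\in(0,\infty)$ such that (1) holds with $\ell=r/\theta$, and*
$$
f(z)\sim\frac{\psi(\ln(1/z))}{z}\quad(z\to0),\qquad
f(z)\sim f_\infty(z):=\frac{A\,e^{-rz}}{\Gamma(\alpha)\,zF(1/(rz))}\quad(z\to\infty), \tag{3}
$$
$$
\ell(t)=m(t)-(2cr+o(1))\,I(t). \tag{4}
$$
*If $n$ and $t$ both tend to infinity, in any manner, then*
$$
\frac{m\,p_n(t)}{f(n/m)}=(1+o(1))\exp\left\{-(2cr^2+o(1))\frac{nI(t)}{m^2}\right\}. \tag{5}
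$$
*In particular, this ratio tends to $1$ if and only if $n=o(m^2t^{\nu-1})$. Moreover,*
$$
\sup_z\big|\mathsf P(N(t)/m(t)\le z)-\mathsf P(Z\le z)\big|\sim Q(t). \tag{6}
$$

Sections 3–8 contain the proof. The letter $C$ denotes varying constants that depend only on $\psi$.

## 3. The mean number of particles

A Pick function is an analytic map of the upper half-plane into its closure. Suppose that $-u$ is a Pick function, real and analytic on $(0,\infty)$, with $u(+\infty)=0$. Then $u(\lambda)=\int_{[0,\infty)}\eta(d\rho)/(\lambda+\rho)$ for a positive measure $\eta$ [Schilling *et al.*, 2012, Chs. 6–7].

From $m=Q+2\psi*m$ we get $m=1+\int_0^tk$, where $\widetilde k=\widetilde\psi/(1-2\widetilde\psi)$. By (A), $-\widetilde\psi$ is a Pick function, and hence so is $-\widetilde k$. The only singularity of $\widetilde k$ on $(0,\infty)$ is a simple pole at $1$ with residue $c$. Removing this pole gives
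$$
\widetilde k(\lambda)=\frac c{\lambda-1}+\int\frac{\eta(d\rho)}{\lambda+\rho}.
$$
Since $\widetilde k(0+)=-1$, the function $h(t)=\int e^{-\rho t}\eta(d\rho)/\rho$ has $h(0)=c-1$. Thus
$$
m=ce^t-h,\qquad k=ce^t+|h'|,\qquad e^t\le m\le ce^t\le k. \tag{7}
$$
The difference $g=k-m=h+|h'|$ is nonincreasing. We need two more of its properties:
$$
\int_0^tg\sim I(t)\quad(t\to\infty),\qquad\qquad |h'|*(mg)\le Ck. \tag{8}
$$

Indeed, $\widetilde h=c/(\lambda-1)+\widetilde Q/(2\widetilde\psi-1)\sim\widetilde Q$ as $\lambda\to0$. Karamata's Tauberian theorem gives the first relation.

For the second, monotonicity and integrability of $|h'|$ give $|h'|*(mg)(t)\le Ce^t(1+|h'(t/2)|)$. This suffices for $t\ge2$. Near zero, $m-1=F+2\psi*(m-1)$ implies $m-1\sim F$. Since $e^{-t}k$ is monotone, $k(t)\sim\alpha F(t)/t$. Hence $k(t/2)\le Ck(t)$ for $t\le2$, and (8) follows.

## 4. The fractional Furry distribution

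In the standard process $N(t)$ is geometric. In our case it is a mixture of geometric laws: for some probability measure $\pi_t$,
$$
p_n(t)=\int_{[0,1)}(1-q)q^{n-1}\,\pi_t(dq). \tag{9}
$$

For each complex $s$, Eq. (2) has a unique continuous local solution. It continues as long as it stays bounded, and it depends analytically on $s$ [Gripenberg *et al.*, 1990, Chs. 12–13]. We confine it by a change of kernel, in the spirit of [Clément & Nohel, 1981].

For $a>1$, the representation quoted in Section 3 shows that $a\widetilde\psi/(1+(a-1)\widetilde\psi)$ is the transform of a probability density $\psi_a$. Let $Q_a$ be its tail. The identity $\psi_a+(a-1)\psi_a*\psi=a\psi$ turns (2) into
$$
G=sQ_a+\psi_a*\big[G+a^{-1}(G^2-G)\big].
$$

Let $V$ be a convex real polynomial of degree at most two on the plane. Suppose that its derivative along the vector field $z^2-z$ equals $\zeta(z)V(z)$, with $\zeta$ continuous. We claim that $V(s)\le0$ implies $V(G)\le0$.

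Fix a compact interval of existence, on which $|\zeta(G)|\le M$, and put $v=\max(V(G),0)$. For $a>\max(M,1)$, Jensen's inequality gives
$$
v\le(1+M/a)\,\psi_a*v+M'a^{-2},
$$
with $M'$ independent of $a$. Choose $\lambda$ with $\widetilde\psi(\lambda)=1/(M+2)$, so that $\widetilde\psi_a(\lambda)=a/(a+M+1)$. Then $\sup e^{-\lambda t}v\le M'(a+M+1)a^{-2}$. Letting $a\to\infty$ proves the claim.

The claim applies, with $\zeta=2\operatorname{Re}z-1$, to
$$
V=-\operatorname{Im}z\qquad\text{and}\qquad V=|z|^2-\operatorname{Re}z-\chi\operatorname{Im}z,\quad\chi\in\mathbb R.
$$
If $\operatorname{Im}s>0$, choose $\chi$ so that the second function vanishes at $s$. Then $G$ stays in a bounded part of the closed upper half-plane. If $s<0$, the same argument on the real line with $V=z$ gives $G\le0$, while (2) gives $G\ge s$.

Thus $G(\cdot,t)$ is a Pick function, analytic on $(-\infty,1)$, that vanishes at zero. The coefficients of such a function are the moments of a positive measure on $[0,1]$ [Liu & Pego, 2016, Theorem 1]. Since they sum to one, (9) follows.

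The top of the support of $\pi_t$ is $e^{-\theta(t)}$. Therefore
$$
p_n(t)\ \text{ and }\ p_n(t)e^{n\theta(t)}\ \text{ are nonincreasing in } n. \tag{10}
$$

For binary splitting with nonlattice waiting times, $N(t)/m(t)$ converges in mean square to a variable $Z$ with $\langle Z\rangle=1$ [Bellman & Harris, 1952; Harris, 1963, Ch. VI]. Decomposing at the first split gives
$$
Z=e^{-T}(Z_1+Z_2), \tag{11}
$$
where $Z_1,Z_2$ are copies of $Z$, independent of each other and of $T$. Hence $\mathsf P(Z=0)$ equals its own square, and so it is zero.

By (9), $N(t)$ is distributed as $1+\lfloor\mathcal EY_t\rfloor$, where $\mathcal E$ is standard exponential and independent of $Y_t=-1/\ln q$. The variables $Y_t/m(t)$ are tight, so $Z\stackrel d=\mathcal EY$ for some independent $Y>0$. The density
$$
f(z)=\langle Y^{-1}e^{-z/Y}\rangle
$$
is therefore positive and completely monotone. Weak convergence and the monotonicity of $p_n$ now give
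$$
m\,p_n(t)\sim f(n/m)\quad\text{uniformly for } n/m \text{ in compact subsets of }(0,\infty). \tag{12}
$$

## 5. Small populations

We first show that, for some $n_1$,
$$
np_n(t)\sim\kappa_n\psi(t-\ln n)\quad\text{as } t-\ln n\to\infty,\ \text{uniformly in } n\ge n_1. \tag{13}
$$
As usual for subexponential laws, the main contribution comes from one long wait.

For $x\ge0$ put $\Pi(x)=\sup_n\mathsf P(N(x+\ln n)\le n)$. Since $m\ge e^t$ and $Z>0$, we have $\Pi(x)\to0$ as $x\to\infty$. Distinguishing $T>x$ from $T\le x$ gives $\Pi(2x)\le Q(x)+\Pi(x)^2$. Once $\Pi(x)\le1/4$, this yields $(2x)^\nu\Pi(2x)\le C+\frac12x^\nu\Pi(x)$. Hence $\Pi(x)\le C(1+x)^{-\nu}$.

Let $p^{(2)}_n=\sum_{j=1}^{n-1}p_jp_{n-j}$, and define
$$
P_n(x)=np_n(x+\ln n),\qquad R_n(x)=np_n^{(2)}(x+\ln n),
$$
both being zero for $x<-\ln n$. By (2), $P_n=\psi*R_n$ on the real line for $n\ge2$.

For $\beta>0$, let $\omega_\beta(x)$ equal $e^x$ for $x\le0$ and $(1+x)^{-\beta}$ for $x\ge0$. Splitting the convolution at $x/2$ shows that
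$$
\psi*\omega_\beta\le C_\beta\,\omega_{\min(\beta,1+\nu)}.
$$
By (10), $np_n\le\mathsf P(N\le n)$ and $n^2p_n\le2m$. So $P_n\le C\omega_\nu$ for all $n$. Again by (10), with $n'=\lceil n/2\rceil$,
$$
R_n(x)\le4\,\mathsf P\big(N(x+\ln n)\le n\big)\,P_{n'}\big(x+\ln(n/n')\big).
$$
Thus a bound $P_n\le C\omega_\beta$ for $n\ge n_0$ implies, for $n\ge2n_0$, the bounds $R_n\le C\omega_{\beta+\nu}$ and $P_n\le C\omega_{\min(\beta+\nu,1+\nu)}$. After finitely many steps we reach
$$
P_n\le C\omega_{1+\nu},\qquad R_n\le C\omega_{1+2\nu}\qquad(n\ge n_1>1/\nu).
$$

In $P_n(x)=\int\psi(x-u)R_n(u)\,du$, the range $u>x/2$ contributes $O(x^{-1-2\nu})=o(\psi(x))$. On the remaining range, $\psi(x-u)/\psi(x)$ is bounded and tends to $1$. Hence, uniformly in $n\ge n_1$,
$$
P_n(x)/\psi(x)\to\int R_n=\int P_n=\kappa_n.
$$
For fixed $x$, (12) gives $P_n(x)\to zf(z)$ as $n\to\infty$, where $z=e^{-x}/c$. By dominated convergence, $\kappa_n\to\int f=1$. This proves (13). Letting $n\to\infty$ in (13) gives the first half of (3).

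For each fixed $n$ we have
$$
p_n(t)\sim\gamma_nQ(t)^n+\kappa_n\psi(t)/n. \tag{14}
$$
Indeed, $p_1=Q$. If (14) holds for smaller indices, the Catalan recursion gives
$$
p_n^{(2)}=(\gamma_n+o(1))Q^n+O(Q\psi).
$$
The integral $\int_0^{t/2}\psi(u)p_n^{(2)}(t-u)\,du$ has the same form. The other half of $p_n=\psi*p_n^{(2)}$ is $\int_0^{t/2}p_n^{(2)}(u)\psi(t-u)\,du$.

If $n\nu>1$, then $p_n^{(2)}$ is integrable, and this half is asymptotic to $\psi(t)\int p_n^{(2)}=\kappa_n\psi(t)/n$. If $n\nu\le1$, it is $O(t^{-\nu-n\nu}\ln t)=o(Q^n)$, and also $Q\psi=o(Q^n)$. This completes the induction.

## 6. Explosion of the generating function

Let $s=1+\varepsilon>1$, and let $\tau(\varepsilon)$ be the supremum of the times at which $G(s,t)$ is finite. The function $G$ increases in $t$. It is the minimal nonnegative solution of (2), as one sees by iterating over generations. Hence it coincides with the continuous solution on $[0,\tau)$, and it tends to infinity at $\tau$ if $\tau<\infty$.

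We claim that $\tau<\infty$ and
$$
\tfrac14\le G(s,t)\,F(\tau-t)\le4,\qquad0\le t<\tau. \tag{15}
$$

Since $\psi$ and $Q$ decrease, Eq. (2) gives, for $t+x<\tau$,
$$
F(x)G(t)^2\le G(t+x)\le G(t)+F(x)G(t+x)^2.
$$
Iterate the left inequality with steps $2^{-i}x$, $i\ge1$, using $F(2^{-i}x)\ge2^{-i}F(x)$. We obtain
$$
\ln G(t)+\sum_{i\ge1}2^{-i}\ln\big(2^{-i}F(x)\big)\le0,
$$
that is, $G(t)F(x)\le4$. As $G\ge1+\varepsilon m$, this proves $\tau<\infty$ and the upper bound. For the lower bound, use the right inequality with $x$ chosen so that $G(t+x)=2G(t)$.

The exact rate is
$$
F(x)\,G(1+\varepsilon,\tau(\varepsilon)-x)\to A\quad(x\to0),\ \text{uniformly over }\varepsilon\le1\text{ with }\tau(\varepsilon)\ge1. \tag{16}
$$
For a fixed equation with a power kernel, this rate was obtained by asymptotic analysis in [Roberts & Olmstead, 1996]; see [Gerhold *et al.*, 2019] on the rigor of that derivation. We need uniformity, and we give a proof.

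Take admissible $\varepsilon_j$ and $x_j\to0$, and put $U_j(v)=F(x_j)G(1+\varepsilon_j,\tau(\varepsilon_j)-x_jv)$. By (15) and Helly's theorem, a subsequence converges pointwise to a nonincreasing function $U$ with $1/4\le v^\alpha U(v)\le4$. Equation (2) reads
$$
U_j(v)=o(1)+\int_0^{\tau(\varepsilon_j)/x_j-v}\frac{x_j\psi(x_ju)}{F(x_j)}\,U_j(v+u)^2\,du.
$$
Fix a small $\delta>0$. By (15), the range $x_ju>\delta$ contributes at most $16F(x_j)/F(\delta)^2$, which tends to zero. On the rest, (15), the inequality $t\psi(t)\le F(t)$ and Potter's bounds dominate the integrand by $C_v\min(u^{\alpha/2-1},u^{-\alpha/2-1})$. Therefore
$$
U(v)=\alpha\int_0^\infty u^{\alpha-1}U(v+u)^2\,du.
$$
Put $w(\xi)=v^\alpha U(v)/A$ with $v=e^{-\xi}$. Then, on the whole real line,
$$
w=K*w^2,\qquad K(\sigma)=\frac{e^{-\alpha\sigma}(1-e^{-\sigma})^{\alpha-1}}{\mathrm B(\alpha,\alpha)},\quad\sigma>0.
$$
Here $K$ is a probability density with $-K'\ge\alpha K$. It remains to show that $w\equiv1$. We use an energy identity of the kind found in [Londen, 1973].

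The function $w$ is continuous and lies between two positive constants. Since $e^{\alpha\xi}w$ is monotone, the variation of $w$ on unit intervals is uniformly bounded. For $\varphi=w^2$ or $w^4$, it follows that $K*\varphi$ is locally absolutely continuous. By Fubini's theorem, almost everywhere,
$$
(K*\varphi)'(\xi)=\int_0^\infty[\varphi(\xi)-\varphi(\xi-\sigma)]\,|K'(\sigma)|\,d\sigma.
$$
Consequently the bounded function $H=\frac23w^3-K*w^4$ satisfies
$$
H'(\xi)=D(\xi):=\int_0^\infty[w(\xi)^2-w(\xi-\sigma)^2]^2\,|K'(\sigma)|\,d\sigma\ge0.
$$
So $D$ is integrable, and it tends to zero along sequences going to $+\infty$ and to $-\infty$. Along them, $|K'|\ge\alpha K$ gives $w-w^2\to0$ and $K*w^4-w^4\to0$. Thus $w\to1$ and $H\to-1/3$ along both sequences.

Being monotone, $H$ is constant. Hence $D=0$ almost everywhere, $w$ is constant, and $w\equiv1$. This proves (16).

## 7. The explosion time

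Put $L=\ln(1/\varepsilon)$ and $\Delta(\varepsilon)=2c\varepsilon I(L)$. We show that $\tau$ is locally Lipschitz for small $\varepsilon$ and that, almost everywhere,
$$
\varepsilon\tau'(\varepsilon)=-1+(1+o(1))\Delta(\varepsilon),\qquad\varepsilon\to0. \tag{17}
$$

For $y=G-1$, Eq. (2) is equivalent to $y=\varepsilon m+k*y^2$. Introduce the positive operators $\mathcal K\varphi=k*(2y\varphi)$ and $\mathcal R=\sum_{j\ge0}\mathcal K^j$. As $y$ is monotone in $t$, the equation shows that it is absolutely continuous. Differentiation gives
$$
\partial_\varepsilon y=\mathcal Rm,\qquad\partial_ty=\varepsilon(1+\varepsilon)\mathcal Rk=\varepsilon(1+\varepsilon)(\mathcal Rm+\mathcal Rg). \tag{18}
$$
For every $\lambda>1$ we have $k^{*j}(t)=O(j^2\widetilde k(\lambda)^{j-1})$ locally uniformly in $t>0$, and $\widetilde k(\infty)=0$. So these series converge locally uniformly, and $y$ is $C^1$ in the region $0<t<\tau(\varepsilon)$.

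The convolution of $k$ with $e^{2t}$ is at most $\widetilde k(2)e^{2t}$. By continuity, $y\le2c\varepsilon e^t$ as long as $\varepsilon e^t$ is below a small constant. In that range,
$$
\varepsilon m\le y\le\varepsilon m\,(1+C\varepsilon e^t).
$$

Set $t_1=L-\ln\ln L$, so that $\varepsilon e^{t_1}=1/\ln L$. Let $g_1$ and $m_1$ be the restrictions of $g$ and $m$ to $[0,t_1]$, extended by zero. The following three estimates are uniform in $t$.

First,
$$
g-g_1\le g(1)e^{-t_1}m=o(\Delta)\,m.
$$

Second, by (7),
$$
\mathcal Km_1\le C\varepsilon e^{t_1}m=o(1)\,m.
$$

Third, again by (7),
$$
\mathcal Kg_1(t)=(2+o(1))\,\varepsilon\left[ce^t\int_0^{\min(t,t_1)}e^{-u}m(u)g(u)\,du+|h'|*(mg_1)(t)\right].
$$
By (8), the integral up to $t_1$ is asymptotic to $cI(L)$, and the last term is at most $Ck$. Hence
$$
(1-o(1))\,\Delta\,(m-m_1)\le\mathcal Kg_1\le(1+o(1))\,\Delta\,k.
$$

For $t>t_1$ we have $\mathcal Rg_1=\mathcal R\mathcal Kg_1$ and $\mathcal Rm_1=\mathcal R\mathcal Km_1$. Applying $\mathcal R$ to the three estimates therefore gives
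$$
(1-o(1))\,\Delta\,\mathcal Rm\le\mathcal Rg\le(1+o(1))\,\Delta\,(\mathcal Rm+\mathcal Rg).
$$
Since $\varepsilon=o(\Delta)$, Eq. (18) yields
$$
\partial_ty=\big[1+(1+o(1))\Delta\big]\,\varepsilon\,\partial_\varepsilon y\qquad\text{uniformly for } t_1<t<\tau.
$$

For $M\ge1$, define $t_M(\varepsilon)$ by $y=M$. It exceeds $t_1$ for small $\varepsilon$. By the implicit function theorem it satisfies (17), uniformly in $M$. Integrating and letting $M\to\infty$ proves (17) for $\tau$.

Karamata's theorem gives $\int_0^\varepsilon\Delta(u)\,du/u\sim\Delta(\varepsilon)$. So (17) implies that, for a constant $r\in(0,\infty)$,
$$
c\,\varepsilon\,e^{\tau(\varepsilon)}=r\,\big[1+(1+o(1))\Delta(\varepsilon)\big].
$$
For small $\varepsilon$, the function $\tau$ is continuous and strictly decreasing. Thus, for large $t$, the solution of $\tau(\varepsilon)=t$ is $\varepsilon=e^{\theta(t)}-1$. For this value we have $L\sim t$ and $\varepsilon\sim r/m$. Also $\theta=\varepsilon(1+O(\varepsilon))$ and $m=ce^t(1+O(\varepsilon))$. Therefore
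$$
m\theta=r\,\big[1+(2cr+o(1))I(t)/m\big],
$$
which is (4).

## 8. Limit fractional Furry distributions

**Large populations.** Let $t\to\infty$ and $n/\ell\to\infty$, so that $x=1/(n\theta)\to0$. Fix $\lambda>0$ and put $s=e^{\theta-\lambda/n}$. By (17),
$$
\tau(s-1)-t\sim\ln\frac{e^\theta-1}{s-1}\sim\lambda x.
$$
Then (16) gives
$$
F(x)\sum_jp_j(t)e^{j\theta}e^{-\lambda j/n}\to A\lambda^{-\alpha}.
$$
By the extended continuity theorem [Feller, 1971, XIII.1], the measures with masses $F(x)p_je^{j\theta}$ at the points $j/n$ converge vaguely to $Au^{\alpha-1}du/\Gamma(\alpha)$. By (10) these masses are monotone in $j$. Comparing the mass at $u=1$ with the averages over short intervals on either side gives $nF(x)p_ne^{n\theta}\to A/\Gamma(\alpha)$. In other words,
$$
\ell\,p_n(t)\sim f_\infty(n/\ell). \tag{19}
$$

Given $z_j\to\infty$, take $n_j=\lceil z_j\ell(t_j)\rceil$, with $t_j$ growing fast enough. Then (12) gives $\ell p_{n_j}\sim f(z_j)$, while (19) gives $\ell p_{n_j}\sim f_\infty(z_j)$. This proves the second half of (3).

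It follows that $\operatorname{ess\,sup}Y=1/r$. By (11), the moments $a_n=\langle Y^n\rangle=\langle Z^n\rangle/n!$ satisfy
$$
a_1=1,\qquad\Big(\frac1{\widetilde\psi(n)}-2\Big)a_n=\sum_{j=1}^{n-1}a_ja_{n-j}\quad(n\ge2).
$$
For the fFp the bracket equals $n^\nu-1$. These moments determine $f$, and $a_n/a_{n+1}$ decreases to $r$.

**The uniform formula (1).** It suffices to consider sequences $(n,t)$ with $t\to\infty$, along which either $n$ is constant, or $n\to\infty$ and $n/\ell$ has a limit in $[0,\infty]$.

If $n$ is constant, (3) gives $\ell^{-1}f(n/\ell)\sim\psi(t)/n$, so (1) is (14).

If $n\to\infty$, then $p_n\sim\ell^{-1}f(n/\ell)$. This follows from (13), (12) or (19), together with (3), according as the limit of $n/\ell$ is zero, positive or infinite. Also $\kappa_n\to1$. Finally, (3) implies $\ell^{-1}f(n/\ell)\ge C^{-1}n^{-1}t^{-1-\nu}e^{-n\theta}$. The ratio of the Catalan term to this quantity is at most $Cnt^{1+\nu}(4e^\theta Q)^n$, which tends to zero. This proves (1).

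**The range (5).** The function $e^{rz}f(z)$ is positive, continuous, and regularly varying at both zero and infinity. Since $\ell\sim m$,
$$
\frac{\ell^{-1}f(n/\ell)}{m^{-1}f(n/m)}\sim\exp\{-rn(1/\ell-1/m)\}
$$
uniformly in $n$. Now (1) and (4) give (5).

**The rate (6).** Let $v(t)=\langle(N(t)-ce^tZ)^2\rangle$. Decompose at the first split, using (11) and the boundedness of $h$. This gives $v\le C+2\psi*v$, whence $v=O(e^t)$ and $\langle(N/m-Z)^2\rangle=O(e^{-t})$. We consider three ranges of $z$.

For $z\ge e^{-t/8}$, use Chebyshev's inequality at distance $e^{-t/3}$ and the bound $f(z)\le1/z$. The two distribution functions then differ by $O(e^{-t/5})$.

For $1/m\le z\le e^{-t/8}$, put $n=\lfloor mz\rfloor$. By (14), any fixed number of terms $p_j$ with $j\ge2$ contributes $o(Q(t))$. By (13) and $\kappa_j\to1$,
$$
\mathsf P(N\le n)=Q(t)+\int_1^n\psi(t-\ln u)\,\frac{du}u+o(Q(t))=Q(t-\ln n)+o(Q(t)).
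$$
By (3), $\mathsf P(Z\le z)\sim Q(\ln(1/z))$, and $\ln(1/z)=t-\ln n+O(1)$. So the difference is $o(Q(t))$, uniformly in this range.

For $z<1/m$, the supremum of the difference is $\mathsf P(Z<1/m)\sim Q(t)$. This proves (6) and completes the proof of the theorem. ∎

## 9. Concluding remarks

The conjectured Mittag-Leffler density differs from the true one at both ends. Near zero, the true density is larger than any integrable power of $z$. At infinity it decays exponentially, and the conjectured small-argument power $z^{\nu-1}$ appears there as a prefactor. By (6), the limit law is approached only at the rate $t^{-\nu}$, so histograms at moderate times are a poor guide to it.

No closed form is claimed for $f$, $r$ or $\kappa_n$. For $n=O(m^2t^{\nu-1})$, the two explicit terms of (4) may replace $\ell$ in (1). For larger $n$, the exact radius of convergence is used. Binary splitting enters essentially in Section 4, and the extension of (1) to general offspring laws remains open.
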